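\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tl}{\tilde\ell}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

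\title{Sharp Thresholds for Incentivizing Exploration\\ with Linear Contexts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine how much initial data makes Thompson sampling Bayesian incentive compatible in the $d$-dimensional linear bandit. For $\eps$-separated actions and a uniform prior on an $r$-regular convex body, Sellke \cite{Sel23} showed that it suffices for the design matrix at time $T$ to have least eigenvalue of order $d^4\log(T)\log(4/r\eps)/(r\eps)^2$. We show that the correct order is $d^2/(r\eps)^2$ when the rewards are Gaussian, or when the initial data is collected non-adaptively. The same upper bound holds for binary and logistic rewards. For general subgaussian noise and adaptive data this bound is false, and the correct order is $d^3\min\{\log(Tr^2\eps^2),\,d\log(1/\eps)\}/(r\eps)^2$ once $T\ge d^7/(r\eps)^2$. In particular the requirement stays bounded as $T\to\infty$.
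\end{abstract}

\section{Introduction}

\subsection{Problem Formulation and Results}

In \textbf{incentivized exploration} \cite{KMP14,MSS20}, a planner runs a bandit algorithm whose actions are carried out by a sequence of short-lived agents. The planner sees all past rewards. Agent $t$ knows the prior, the algorithm and the index $t$, but observes only the action recommended to them. The algorithm is viable only if agents want to comply.

\begin{definition}
Let $\cA\subseteq\bbR^d$ be a finite action set, and let action $A$ have mean reward $\ip{\ell^*}{A}$, where $\ell^*$ is drawn from a prior $\mu$. The recommendation $A^{(t)}$ is \textbf{Bayesian incentive compatible} (BIC) if
\[
\bbE\big[\ip{\ell^*}{A-A'}~\big|~A^{(t)}=A\big]\ge 0
\quad\text{for all }A,A'\in\cA\text{ with }\bbP[A^{(t)}=A]>0.
\]
\end{definition}

For independent arms, Sellke and Slivkins \cite{SS21} proved that Thompson sampling is BIC after a warm start. The cost of incentives is then the cost of the warm start, so its size is the basic quantity to understand. Sellke \cite{Sel23} treated the linear bandit, where the actions are $\eps$-separated unit vectors and $\mu$ is uniform on a convex body $\cK$ with $B_r(0)\subseteq\cK\subseteq B_1(0)$. There the warm start is measured by the least eigenvalue $\gamma$ of its design matrix. By \cite[Theorem 3.5]{Sel23}, Thompson sampling is BIC at time $T$ if
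\begin{equation}\label{eq:old}
\gamma\ge \frac{Cd^4\log(T)\log(4/r\eps)}{r^2\eps^2}.
\end{equation}
If the warm start is non-adaptive, a factor $d\log T$ can be removed; see \cite[Theorem 3.7]{Sel23} and Kalvit, Slivkins and Gur \cite[Theorem 1]{KSG24}. To our knowledge these are the best previous bounds, and no matching lower bound was known.

Our main result, Theorem~\ref{thm:main}, improves both bounds, and two counterexamples show that it is optimal up to absolute constants. Put
\begin{equation}\label{eq:Lambda}
\Lambda=\min\big\{\log(2+Tr^2\eps^2),~d\log(4/\eps)\big\}.
\end{equation}
The table gives the order of $\gamma\cdot r^2\eps^2$ for a warm start that ends at time $T$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll|c|c}
Noise & Warm start & Previously sufficient & Sufficient and necessary\\ \hline
subgaussian & adaptive & $d^4\log(T)\log(4/r\eps)$ & $d^3\Lambda$\\
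Gaussian & adaptive & $d^4\log(T)\log(4/r\eps)$ & $d^2$\\
subgaussian & non-adaptive & $d^3\log(4/r\eps)$ & $d^2$
\end{tabular}
\end{center}
The first row is exactly the setting of \eqref{eq:old}. The upper bound in the second row holds whenever the likelihood is strongly log-concave. This covers binary rewards, and it extends to the logistic bandit (Theorem~\ref{thm:GLM}). If $\cA$ contains an orthonormal basis, the third row says that $O(d^3/r^2\eps^2)$ initial samples suffice.

One might hope that $d^2/r^2\eps^2$ suffices with no assumption on the noise or the warm start. Theorem~\ref{thm:LB-general} disproves this. Adaptivity costs a factor $d\Lambda$, which grows like $d\log T$ at first and then saturates because $\cA$ is finite.

The upper bounds hold for all parameter values. The lower bounds are worst-case statements, proved for $r\le1/2$, $\eps$ below an absolute constant, and $d\geq 8$. The first row also needs $T\ge d^7/r^2\eps^2$, and we do not determine that threshold for smaller $T$. In the counterexamples the data is collected by a planner designed for the purpose. We leave open whether less is needed when the noise is Gaussian and a fixed design is followed only by Thompson sampling.

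The main idea in the upper bounds is to avoid paying for the rarity of a recommendation. An action may be optimal with probability only $(r\eps/4)^d$, and the earlier proofs lose the logarithm of this number when they condition on it. We instead compare the region where the action is optimal with its dilates by factors $1+s/d$. These have at most $e^s$ times its volume, and the posterior rarely confuses the region with points outside the first few dilates.

\subsection{Other Relevant Work}

Warm-started Thompson sampling is also BIC for combinatorial semibandits \cite{HNSW22}, and for private types and richer messages \cite{KSG24}. We do not study how to collect the warm start in a BIC way. This can take exponential time \cite[Proposition 3.9]{Sel23}, but Schiffer and Sellke \cite{SS25} do it in $\gamma\cdot\mathrm{poly}(d)$ rounds when the actions form the unit ball and the noise is Gaussian. Their bound is linear in $\gamma$, so it benefits directly from a smaller threshold. The recent papers \cite{RBR26,CCS26} relax the common prior and the Bayesian model of the agents.

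From \cite{SS21,Sel23} we take the outline of the upper bounds, which is to compare a prior margin with an estimation error using the symmetry between the truth and a posterior sample. The inscribed ball in Lemma~\ref{lem:margin} is also from \cite{Sel23}. Dilation by $1+O(1/d)$ is a standard device in the analysis of random walks on convex bodies \cite{LS93}.

The factor $d\log T$ in adaptive linear regression appears as an upper bound in \cite{AYPS11} and as a lower bound in \cite{KDL21,Lat23}. Our second counterexample follows the idea of Lattimore's continuous-time lower bound \cite{Lat23}, in which an adaptive design hides one coordinate behind the others. We need a discrete-time version with a uniform prior and separated actions.

\section{Preliminaries}

Throughout, $d\ge2$ and $0<\eps\le2$. We write $B_\rho(x)$ for a closed Euclidean ball and $\|u\|_V^2=\ip{u}{Vu}$. The reward at time $t$ is
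\[
R_t=\ip{\ell^*}{A^{(t)}}+\xi_t .
\]
Given $\ell^*$, $A^{(t)}$ and the past, it is drawn from a known distribution depending only on $(\ell^*,A^{(t)})$. Under this distribution $\xi_t$ has mean zero and is $1$-subgaussian, meaning that $\bbE e^{\lambda\xi_t}\le e^{\lambda^2/2}$ for all $\lambda\in\bbR$. As in \cite{Sel23}, the shape of the noise may depend on $\ell^*$, which it does for binary rewards.

Let $\cF_t$ be the history strictly before time $t$, and let $\bbE^t=\bbE[\,\cdot\,|\cF_t]$. Thompson sampling at time $t$ draws $\tl$ from the posterior given $\cF_t$ and recommends the action maximizing $\ip{\tl}{A}$. Thus
\begin{equation}\label{eq:symmetry}
\text{$\ell^*$ and $\tl$ are independent and identically distributed given $\cF_t$.}
\end{equation}
In particular $\tl\sim\mu$. Our priors have densities, so ties have probability zero.

\subsection{Concentration and Comparison Bounds}

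For a random variable $X$ and an event $E$ of positive probability, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\bbE[X\,|\,E]\le\log\frac{\bbE[e^X]}{\bbP[E]}.
\end{equation}
We use the following classical consequence of the Bakry--\'Emery criterion and the Herbst argument; see \cite{BL00} and \cite[Chapter 5]{Led01}.

\begin{lemma}\label{lem:conc}
Let $\nu$ have density $e^{-\Phi}$, where $\Phi(x)-\|x\|^2/2\sigma^2$ is convex with values in $(-\infty,\infty]$. If $f$ is $L$-Lipschitz, then $\bbE_\nu e^{\lambda(f-\bbE_\nu f)}\le e^{\lambda^2L^2\sigma^2/2}$ for all $\lambda\in\bbR$.
\end{lemma}

Applying \eqref{eq:jensen} and optimizing over $\lambda$, we get for such $\nu$ and $f$ that
\begin{equation}\label{eq:shift}
\big|\bbE_\nu[f\,|\,E]-\bbE_\nu f\big|\le L\sigma\sqrt{2\log(1/\nu(E))}.
\end{equation}
The next fact is also known (see \cite{vH25} for a much stronger vector version). A short proof is in Appendix~\ref{app:upper}.

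\begin{lemma}\label{lem:convex-order}
If $\xi$ has mean zero and is $1$-subgaussian, and $G_1\sim\cN(0,1)$, then $\bbE f(\xi)\le\bbE f(4G_1)$ for every convex Lipschitz $f:\bbR\to\bbR$.
\end{lemma}

\section{Linear Bandit}\label{sec:linear}

We use the terminology of \cite{Sel23}.

\begin{definition}
A set $\cA\subseteq\bbS^{d-1}$ is \textbf{$\eps$-separated} if its points are at pairwise distance at least $\eps$. A convex body $\cK$ is \textbf{$r$-regular} if $B_r(0)\subseteq\cK\subseteq B_1(0)$. We say that \textbf{$\gamma$-spectral exploration} has occurred at time $T$ if
\[
V_T:=\sum_{s<T}(A^{(s)})^{\otimes2}\succeq\gamma I_d.
\]
\end{definition}

(The sum in \cite{Sel23} includes $s=T$, which changes $\gamma$ by at most $1$.) Unless stated otherwise, $\cA$ is $\eps$-separated, $\cK$ is $r$-regular, and $\mu$ is uniform on $\cK$.

\subsection{Convex Geometry}

Fix distinct actions $A,A'\in\cA$ and set
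\[
Q=\{\ell\in\cK:\ip{\ell}{A}\ge\ip{\ell}{A''}~~\forall A''\in\cA\},\qquad
v=\frac{A-A'}{\|A-A'\|},\qquad x_0=\frac{rA}2,\qquad \rho=\frac{r\eps}4 .
\]
Thompson sampling recommends $A$ when $\tl\in Q$. To prove that it is BIC, we must show that
\begin{equation}\label{eq:goal}
\bbE\big[\ip{v}{\ell^*}~\big|~\tl\in Q\big]\ge0 .
\end{equation}

\begin{lemma}\label{lem:margin}
We have $B_\rho(x_0)\subseteq Q$ and $\bbE[\ip{v}{\ell^*}\,|\,\ell^*\in Q]\ge\rho/(d+1)$.
\end{lemma}

\begin{proof}
For $A''\ne A$ we have $\ip{x_0}{A-A''}=\frac r4\|A-A''\|^2\ge\rho\|A-A''\|$. Also $\|x_0\|+\rho\le r$. Together these give the inclusion and the bound $\ip{v}{x_0}\ge\rho$. For $\eta\in[0,1]$, the set $(1-\eta)Q+\eta x_0$ lies in $Q$ and has volume $(1-\eta)^d\Vol(Q)$. Since $\ip v\cdot\ge0$ on $Q$, we have $\ip v\cdot\ge\eta\rho$ on this set. Hence $\bbP[\ip v{\ell^*}\ge\eta\rho\,|\,\ell^*\in Q]\ge(1-\eta)^d$. Now integrate over $\eta$.
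\end{proof}

The following function measures how far a point is from $Q$:
\begin{equation}\label{eq:g}
g(x)=\min\big\{s\ge0:~x\in x_0+(1+s/d)(Q-x_0)\big\},\qquad x\in\bbR^d .
\end{equation}

\begin{lemma}\label{lem:gauge}
The function $g$ is convex and $(d/\rho)$-Lipschitz, and it vanishes on $Q$. Moreover
\[
\int_{\bbR^d}g\,e^{-2g}\le\Vol(Q)\qquad\text{and}\qquad \bbE\, e^{-2g(\ell^*)}\le2\mu(Q).
\]
\end{lemma}

\begin{proof}
We have $g(x)=d\,(p(x-x_0)-1)_+$, where $p$ is the Minkowski functional of $Q-x_0$. The function $p$ is sublinear and $p\le\|\cdot\|/\rho$, which gives the first sentence. Next, $\Vol\{g\le s\}=(1+s/d)^d\Vol(Q)$, and the derivative of this in $s$ is at most $e^s\Vol(Q)$. Therefore
\[
\int ge^{-2g}\le\Vol(Q)\int_0^\infty se^{-s}ds,\qquad
\int e^{-2g}\le\Vol(Q)\Big(1+\int_0^\infty e^{-s}ds\Big).
\]
Divide the second bound by $\Vol(\cK)$.
\end{proof}

\subsection{Main Result for Linear Bandit}

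\begin{definition}
The rewards are \textbf{$\alpha$-log-concave} if they have densities $p(y\,|\,\ell,A)$ with respect to a fixed measure, such that $\ell\mapsto-\log p(y\,|\,\ell,A)-\frac\alpha2\ip\ell A^2$ is convex on $\cK$ for all $y$ and $A$.
\end{definition}

Standard Gaussian noise has $\alpha=1$. Rewards in $\{-1,1\}$ have $p(y\,|\,\ell,A)=(1+y\ip\ell A)/2$, and so $\alpha=1/4$.

\begin{theorem}\label{thm:main}
Let $\cA\subseteq\bbS^{d-1}$ be $\eps$-separated, and let $\mu$ be uniform on an $r$-regular convex body. Suppose that $\gamma$-spectral exploration has occurred almost surely at a deterministic time $T$. Then Thompson sampling is BIC at every time $t\ge T$, whatever actions are played between $T$ and $t$, in each of the following cases.
\begin{enumerate}
\item[(a)] $\gamma\ge Cd^3\Lambda/(r^2\eps^2)$, where $C$ is an absolute constant and $\Lambda$ is defined in \eqref{eq:Lambda}.
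\item[(b)] The rewards are $\alpha$-log-concave and $\gamma\ge576\,d^2/(\alpha r^2\eps^2)$.
\item[(c)] The actions before time $T$ are deterministic and $\gamma\ge2304\,d^2/(r^2\eps^2)$.
\end{enumerate}
\end{theorem}

Part (a) needs a small set of directions in which to test a candidate parameter. The bound in terms of $T/\gamma$ below comes from a net. The bound in terms of $|\cA|$ comes from the arrangement of the hyperplanes $A^\perp$, and is the reason that $\Lambda$ stays bounded. The proof is in Appendix~\ref{app:upper}.

\begin{lemma}\label{lem:test}
Suppose $V_T\succeq\gamma I_d$ almost surely. There is a deterministic finite set $\cT=-\cT\subseteq\bbR^d$ containing $0$, with
\[
\log(2|\cT|)\le O\big(d\log\min\{T/\gamma,\,|\cA|\}\big),
\]
for which the following holds almost surely. For every unit vector $x$ there is $u\in\cT$ with $\|u\|\ge1/4$ and $\ip{u}{V_Tx}\ge2\|u\|_{V_T}^2$.
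\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Write $V=V_T$ and $\Delta=\rho/6d$. We have $|\cA|\le(4/\eps)^d$ by comparing volumes, and $T/\gamma\le Tr^2\eps^2$. So for large $C$, the set $\cT$ of Lemma~\ref{lem:test} satisfies
\begin{equation}\label{eq:gamma-a}
\gamma\Delta^2\ge64\log(2|\cT|).
\end{equation}
For $\ell\in\bbR^d$ define the $\cF_T$-measurable quantities
\[
S(\ell)=\sum_{s<T}\big(R_s-\ip\ell{A^{(s)}}\big)A^{(s)},\qquad
Z(\ell)=\max_{u\in\Delta\cT}\Big(\ip u{S(\ell)}-\tfrac12\|u\|_V^2\Big)\ge0.
\]
Given $\ell^*$, for each $u$ the variable $\exp(\ip u{S(\ell^*)}-\frac12\|u\|_V^2)$ is the last term of a supermartingale started at $1$. Hence
\begin{equation}\label{eq:Z}
\bbE\big[e^{Z(\ell^*)}\,\big|\,\ell^*\big]\le|\cT|.
\end{equation}

Let $D=\ell^*-\tl$. Since $S(\tl)-S(\ell^*)=VD$ and $\cT$ is symmetric,
\[
\ip u{VD}-\|u\|_V^2\le Z(\ell^*)+Z(\tl)\qquad\forall u\in\Delta\cT.
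\]
Suppose $\|D\|\ge\Delta$. Take $u=\Delta u_0$, where $u_0$ is given by Lemma~\ref{lem:test} for $x=D/\|D\|$. The left-hand side is then at least $(2\Delta\|D\|-\Delta^2)\|u_0\|_V^2\ge\gamma\Delta\|D\|/16$. So in all cases
\begin{equation}\label{eq:D}
\|D\|\le\Delta+\frac{16}{\gamma\Delta}\big(Z(\ell^*)+Z(\tl)\big).
\end{equation}

Put $X=\bbE[\|D\|\,|\,\tl\in Q]<\infty$. By \eqref{eq:symmetry} and \eqref{eq:Z},
\[
\bbE[Z(\tl)\,|\,\tl\in Q]=\bbE[Z(\ell^*)\,|\,\ell^*\in Q]\le\log|\cT|.
\]
By \eqref{eq:jensen}, \eqref{eq:Z} and Lemma~\ref{lem:gauge},
\[
\bbE\big[Z(\ell^*)-2g(\ell^*)\,\big|\,\tl\in Q\big]\le\log\frac{|\cT|\cdot\bbE e^{-2g(\ell^*)}}{\mu(Q)}\le\log(2|\cT|).
\]
The small number $\mu(Q)$ has cancelled. When $\tl\in Q$ we also have $2g(\ell^*)\le2d\|D\|/\rho=\|D\|/3\Delta$. Substituting these bounds into \eqref{eq:D} and using \eqref{eq:gamma-a},
\[
X\le\Delta+\frac{16}{\gamma\Delta}\Big(2\log(2|\cT|)+\frac X{3\Delta}\Big)\le\frac{3\Delta}2+\frac X{12}.
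\]
Thus $X\le2\Delta=\rho/3d$. By Lemma~\ref{lem:margin},
\[
\bbE[\ip v{\ell^*}\,|\,\tl\in Q]\ge\bbE[\ip v{\tl}\,|\,\tl\in Q]-X\ge\frac\rho{d+1}-\frac{\rho}{3d}>0.\qedhere
\]
\end{proof}

In parts (b) and (c) the distance $\|\ell^*-\tl\|$ can be much larger than the margin $\rho/(d+1)$. We therefore control the error only in the direction that matters.

\begin{lemma}\label{lem:logconcave}
Suppose the rewards are $\alpha$-log-concave, $V_t\succeq\gamma I_d$ almost surely, and $\sigma:=(\alpha\gamma)^{-1/2}\le\rho/4d$. Then for every $1$-Lipschitz $f:\cK\to\bbR$,
\[
\big|\bbE[f(\ell^*)\,|\,\tl\in Q]-\bbE[f(\ell^*)\,|\,\ell^*\in Q]\big|\le3\sigma .
\]
\end{lemma}

\begin{proof}
The planner's choices depend on $\ell^*$ only through the history. So the posterior $\nu$ has density proportional to $1_\cK(\ell)\prod_{s<t}p(R_s\,|\,\ell,A^{(s)})$, however the actions were chosen. Since $\alpha V_t\succeq\sigma^{-2}I_d$, Lemma~\ref{lem:conc} applies to $\nu$.

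Suppose $\nu(Q)>0$ and write $\nu(Q)=e^{-b^2/2}$ with $b\geq0$. Applying \eqref{eq:shift} to $f$ gives
\[
|\mathrm{Cov}_\nu(f,1_Q)|\le\sigma be^{-b^2/2}\le\tfrac32\sigma e^{-b/2},
\]
where we used $b\le e^{b-1}$ and $\frac{3b}2-\frac{b^2}2-1\le\frac18$. Applying \eqref{eq:shift} to $g$, which vanishes on $Q$, gives $\bbE_\nu g\le d\sigma b/\rho\le b/4$. By Jensen's inequality $e^{-b/2}\le\bbE_\nu e^{-2g}$. Hence
\[
|\mathrm{Cov}_\nu(f,1_Q)|\le\tfrac32\sigma\,\bbE_\nu e^{-2g},
\]
and this is trivially true if $\nu(Q)=0$. Now average over the history. By \eqref{eq:symmetry} and Lemma~\ref{lem:gauge},
\[
\big|\bbE[f(\ell^*)1_Q(\ell^*)]-\bbE[f(\ell^*)1_Q(\tl)]\big|
=\big|\bbE\,\mathrm{Cov}_\nu(f,1_Q)\big|
\le\tfrac32\sigma\,\bbE e^{-2g(\ell^*)}\le3\sigma\mu(Q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
We have $V_t\succeq V_T$, and the hypothesis says that $\sigma\le\rho/6d$. Take $f=\ip v\cdot$. By Lemmas~\ref{lem:margin} and~\ref{lem:logconcave}, the left-hand side of \eqref{eq:goal} is at least $\frac\rho{d+1}-\frac\rho{2d}\ge0$.
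\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $\sigma=\gamma^{-1/2}$ and $L=d/\rho$, so that $L\sigma\le1/12$. The least squares estimate from the warm start is
\[
\hat\ell=\ell^*+\Xi,\qquad\Xi=\sum_{s<T}\xi_sV_T^{-1}A^{(s)}.
\]
The coefficients of the $\xi_s$ are deterministic. Hence $\bbE[\Xi\,|\,\ell^*]=0$ and
\begin{equation}\label{eq:Xi}
\bbE\big[e^{\ip u\Xi}\,\big|\,\ell^*\big]\le e^{\sigma^2\|u\|^2/2}\qquad\forall u\in\bbR^d.
\end{equation}

We first claim that
\begin{equation}\label{eq:hat-near}
\bbE[g(\hat\ell)\,|\,\ell^*\in Q]\le2.
\end{equation}
Condition on $\ell^*$, so that the $\xi_s$ are independent. By Lemma~\ref{lem:convex-order}, replacing them one at a time by independent $\cN(0,16)$ variables can only increase $\bbE g(\ell^*+\Xi)$. This turns $\Xi$ into a centered Gaussian with covariance $16V_T^{-1}\preceq16\sigma^2I_d$. Adding further independent centered Gaussian noise increases the expectation again. So the left-hand side of \eqref{eq:hat-near} is at most $\bbE g(U+4\sigma G)$, where $U$ is uniform on $Q$ and $G\sim\cN(0,I_d)$ is independent of $U$. By convexity, $g(x-4\sigma G)\ge g(x)-4\sigma\ip{\nabla g(x)}G$, where $\nabla g(x)$ is a subgradient and has norm at most $L$. The density of $U+4\sigma G$ at $x$ is therefore
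\[
\frac{\bbP[x-4\sigma G\in Q]}{\Vol(Q)}\le\frac{\bbE e^{-2g(x-4\sigma G)}}{\Vol(Q)}\le\frac{e^{32L^2\sigma^2}e^{-2g(x)}}{\Vol(Q)}\le\frac{2e^{-2g(x)}}{\Vol(Q)}.
\]
Lemma~\ref{lem:gauge} now gives \eqref{eq:hat-near}.

Next, $g(\hat\ell)\ge g(\ell^*)+\ip{\nabla g(\ell^*)}\Xi$. So by \eqref{eq:Xi} and Lemma~\ref{lem:gauge},
\[
\bbE\exp\big(\ip v\Xi/\sigma-2g(\hat\ell)\big)\le e^{(1+2L\sigma)^2/2}\,\bbE e^{-2g(\ell^*)}\le e^2\mu(Q).
\]
Since $\hat\ell$ is $\cF_t$-measurable, $(\hat\ell,\tl)$ has the same law as $(\hat\ell,\ell^*)$. Combining this with \eqref{eq:jensen} and \eqref{eq:hat-near},
\[
\bbE[\ip v\Xi\,|\,\tl\in Q]\le\sigma\big(2+2\,\bbE[g(\hat\ell)\,|\,\tl\in Q]\big)\le6\sigma .
\]
The same equality of laws and $\bbE[\Xi\,|\,\ell^*]=0$ show that $\bbE[\ip v{\hat\ell}\,|\,\tl\in Q]=\bbE[\ip v{\ell^*}\,|\,\ell^*\in Q]$. Subtracting and using Lemma~\ref{lem:margin},
\[
\bbE[\ip v{\ell^*}\,|\,\tl\in Q]\ge\frac\rho{d+1}-6\sigma\ge\frac\rho{d+1}-\frac\rho{2d}\ge0.\qedhere
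\]
\end{proof}

\begin{remark}\label{rem:outside}
Suppose the actions before time $t$ are arbitrary vectors in $B_1(0)$, as in \cite[Remark 3.6]{Sel23}. The proofs of (b) and (c) are unchanged. Part (a) holds with $\log(2+Tr^2\eps^2)$ in place of $\Lambda$, since the net in Lemma~\ref{lem:test} does not involve $\cA$.
\end{remark}

\begin{remark}
With larger constants, parts (a) and (b) hold for every prior with a log-concave density $\varphi$ such that $\varphi\ge e^{-d}\sup\varphi$ on $B_r(0)$. This includes non-centered Gaussians. Indeed, take $\cK=\bbR^d$ in the definition of $Q$. Log-concavity gives $\varphi((1-\eta)x+\eta x_0)\ge e^{-\eta d}\varphi(x)$, so
\[
\mu\big((1-\eta)E+\eta x_0\big)\ge(1-\eta)^{2d}\mu(E)
\]
for all Borel sets $E$. Replace $d$ by $2d$ in \eqref{eq:g}. Then $\mu\{g\le s\}\le e^s\mu(Q)$, so $\bbE e^{-2g(\ell^*)}\le2\mu(Q)$, and Lemma~\ref{lem:margin} holds with margin $\rho/(2d+1)$. Apart from log-concavity and a finite mean, the proofs of (a) and (b) use nothing else about the prior.
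\end{remark}

\subsection{Extension to Generalized Linear Bandit}

Now let the mean reward of $A$ be $\chi(\ip{\ell^*}A)$ for a known $C^2$ function $\chi$, and define BIC using these means. Suppose that $0<m_\chi\le\chi'\le M_\chi$ and $|\chi''|\le M'_\chi$ on $[-1,1]$.

\begin{theorem}\label{thm:GLM}
Suppose the rewards are $\alpha$-log-concave and $\gamma$-spectral exploration has occurred almost surely at time $T$, where
\[
\gamma\ge\frac{576\,(M_\chi+M'_\chi)^2d^2}{\alpha\, m_\chi^2r^2\eps^2}.
\]
Then Thompson sampling is BIC at every time $t\ge T$.
\end{theorem}

\begin{proof}
The set $Q$ is unchanged because $\chi$ is increasing. Let $f(\ell)=\big(\chi(\ip\ell A)-\chi(\ip\ell{A'})\big)/\|A-A'\|$. Then $\|\nabla f\|\le M_\chi+M'_\chi$ on $B_1(0)$, and $f\ge m_\chi\ip v\cdot$ on $Q$. The proof of Lemma~\ref{lem:logconcave} does not use the form of the mean reward. Together with Lemma~\ref{lem:margin} it gives
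\[
\bbE[f(\ell^*)\,|\,\tl\in Q]\ge\frac{m_\chi\rho}{d+1}-\frac{3(M_\chi+M'_\chi)}{\sqrt{\alpha\gamma}}\ge0.\qedhere
\]
\end{proof}

For the logistic bandit with rewards in $\{0,1\}$ we have $\alpha=m_\chi=\chi'(1)$, so the requirement is $O(d^2/r^2\eps^2)$. By comparison, \cite[Theorem 3.7]{Sel23} asks for $d^3\log(4/r\eps)/r^2\eps^2$ and a deterministic warm start.

\subsection{Two Counterexamples}

The next two results show that Theorem~\ref{thm:main} is optimal. They are proved in Appendix~\ref{app:lower}. In both, $c,\eps_0>0$ are absolute constants, and the planner plays only actions in $\cA$. The first applies to parts (b) and (c) simultaneously.

\begin{theorem}\label{thm:LB-gauss}
Let $d\ge3$, $r\le1/2$, $\eps\le\eps_0$ and $T\ge d^3/r^2\eps^2$, and let the noise be standard Gaussian. There are an $r$-regular $\cK$, an $\eps$-separated $\cA$, and a planner with the following properties. The planner begins with a deterministic sequence of actions that achieves $\gamma$-spectral exploration before time $T$, with $\gamma\ge cd^2/r^2\eps^2$. Thompson sampling at time $T$ is not BIC.
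\end{theorem}

Here the planner stops studying one coordinate when it looks negative, and otherwise learns it accurately. Thompson sampling then errs in only one direction.

\begin{theorem}\label{thm:LB-general}
Let $d\ge8$, $r\le1/2$, $\eps\le\eps_0$ and $T\ge d^7/r^2\eps^2$. There are an $r$-regular $\cK$, an $\eps$-separated $\cA$, reward distributions with $1$-subgaussian noise, and a planner with the following properties. Almost surely $\gamma$-spectral exploration has occurred at time $T$, with $\gamma\ge cd^3\Lambda/r^2\eps^2$. Thompson sampling at time $T$ is not BIC.
\end{theorem}

In this example every action but one has standard Gaussian noise. The exceptional action has bounded rewards, which reveal that $\ell^*$ is either a certain point or lies in a small Gaussian cloud nearby. The planner then builds up a large design matrix while learning almost nothing about which case holds.

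\appendix

\section{Proofs of Auxiliary Lemmas}\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:convex-order}]
The two means agree, so it suffices to show that $\bbE(\xi-u)_+\le\bbE(4G_1-u)_+$ for all real $u$ \cite[Section 3.A]{SS07}. The case $u<0$ follows from the case $u>0$ applied to $-\xi$. For $0\le u\le1$,
\[
\bbE(\xi-u)_+\le\tfrac12\bbE|\xi|\le\tfrac12\le\tfrac4{\sqrt{2\pi}}-\tfrac12\le\bbE(4G_1-u)_+.
\]
For $u\ge1$, the inequality $y_+\le e^{uy-1}$ gives $\bbE(\xi-u)_+\le e^{-1-u^2/2}$. On the other hand, with $\phi$ the standard normal density,
\[
\bbE(4G_1-u)_+\ge4\int_0^1y\,\phi(y+u/4)\,dy\ge2\phi(1+u/4)\ge\sqrt{2/\pi}\,e^{-1/2-u^2/2}\ge e^{-1-u^2/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Write $V=V_T$ and $N=|\cA|$. Taking traces gives $T/\gamma\ge d$. Also $\cA$ spans $\bbR^d$, so $N\ge d$. We give two constructions and use the smaller one, after adding $0$ and all negatives.

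\medskip\noindent\emph{First construction.} Take a $\frac12\sqrt{\gamma/T}$-net of $\bbS^{d-1}$ with at most $(5\sqrt{T/\gamma})^d$ points. Given $x$, let $y$ be a nearest net point and put $u=y/4$. Since $\gamma I_d\preceq V\preceq TI_d$, we have $\|x-y\|_V\le\frac12\sqrt\gamma\le\frac12\|y\|_V$. Hence $\ip y{Vx}\ge\frac12\|y\|_V^2$, which says that $\ip u{Vx}\ge2\|u\|_V^2$.

\medskip\noindent\emph{Second construction.} We use a decomposition of $x$ without sign cancellation, in the spirit of \cite{Roc69}. Partition $\bbR^d$ into \emph{faces} according to the vector $(\mathrm{sign}\ip Ax)_{A\in\cA}$. Since $\cA$ spans $\bbR^d$, the closure $\bar F$ of each face $F$ is a pointed polyhedral cone. Fix a unit vector $p_F\in F$ for each face $F\neq\{0\}$. A \emph{flag} is a sequence of faces $F_1,\dots,F_d$ with $\dim F_i=i$ and $F_{i-1}\subseteq\bar F_i$.

There are at most $(2N)^d$ flags. Indeed, the span of $F_{i-1}$ is the intersection of the span of $F_i$ with some hyperplane $A^\perp$, so there are at most $N^{d-1}$ choices for the sequence of spans. Given the spans and $F_{i-1}$ (with $F_0=\{0\}$), there are at most two choices for $F_i$, one on each side of $F_{i-1}$.

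Every $x$ can be written as $\sum_ic_ip_{F_i}$ with $c_i\ge0$, for some flag. To see this, choose a $d$-dimensional face $F_d$ with $x\in\bar F_d$, and let $c_d$ be maximal such that $x-c_dp_{F_d}\in\bar F_d$. It is finite because $\bar F_d$ is pointed. The remainder lies on the relative boundary of $\bar F_d$, hence in the closure of a $(d-1)$-dimensional face $F_{d-1}\subseteq\bar F_d$. Continue in the same way.

All the $p_{F_i}$ lie in $\bar F_d$. So for each $A\in\cA$, no two of the numbers $\ip A{p_{F_i}}$ have opposite signs. Consequently, if $y=\sum_ic_i'p_{F_i}$ with $0\le c_i'\le c_i$, then $\ip Ay$ lies between $0$ and $\ip Ax$. This gives $\ip Ay\ip Ax\ge\ip Ay^2$. Summing over the actions played, we get $\ip y{Vx}\ge\|y\|_V^2$.

Now let $\|x\|=1$. If some $c_i\ge1$, take $y=p_{F_i}$. Otherwise let $c_i'$ be $c_i$ rounded down to a multiple of $1/2d$, so that $\|x-y\|\le1/2$. In both cases $u=y/2$ satisfies $\|u\|\ge1/4$ and $\ip u{Vx}\ge2\|u\|_V^2$. The vector $u$ is determined by a flag and by coefficients in $\{0,\frac1{2d},\dots,1\}$. So it ranges over a deterministic set of size at most $(2N)^d(2d+1)^d=N^{O(d)}$.
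\end{proof}

\section{Proofs for Counterexamples}\label{app:lower}

Both examples use the same prior and the same core set of actions. Write $\ell^*=(x,w,z)\in\bbR\times\bbR^{d-2}\times\bbR$, and let
\[
\cK=\{|x|\le r,~\|w\|\le r,~|z|\le r\}.
\]
This body is $r$-regular for $r\le1/2$. Let $\cV$ be a maximal $\frac12$-separated subset of $\bbS^{d-3}$. The core actions are
\[
A_\pm=\big(\pm\eps,\,0,\,\sqrt{1-\eps^2}\big),\qquad A_\omega=\big(2\eps,\,2\eps\omega,\,\sqrt{1-8\eps^2}\big)\quad(\omega\in\cV).
\]
Let $\cA$ consist of these together with an $\eps$-separated set $\cB$ of unit vectors whose last coordinates are non-positive. Then $\cA$ is $\eps$-separated for small $\eps_0$. The set $\cB$ will always contain the \emph{basis actions} $e_1,\dots,e_{d-1},-e_d$. Let $Q\subseteq\cK$ be the set on which $A_+$ is optimal, and put
\[
h=4r\eps/d .
\]

\begin{lemma}\label{lem:cell}
On $Q$ we have $x\ge0$ and $\|w\|\le r/2$. Moreover $\bbE[x\,|\,\ell^*\in Q]\le h$.
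\end{lemma}

\begin{proof}
Let $a=(\sqrt{1-\eps^2}-\sqrt{1-8\eps^2})/\eps\in(0,4\eps]$. The action $A_+$ is best among the core actions exactly when
\begin{equation}\label{eq:cell}
x\ge0\qquad\text{and}\qquad x+2\max_{\omega\in\cV}\ip w\omega\le az.
\end{equation}
By maximality of $\cV$ we have $\max_\omega\ip w\omega\ge\frac78\|w\|$. So \eqref{eq:cell} implies $x+\|w\|\le az$, and in particular $z\geq0$. Every action in $\cB$ then has mean reward at most $az\le\ip{\ell^*}{A_+}$. Hence $Q$ is defined by \eqref{eq:cell} together with $z\le r$, and $\|w\|\le ar\le r/2$ on $Q$.

The slice of $Q$ with given $(x,z)$ is a dilate of a fixed polytope in $\bbR^{d-2}$ by the factor $az-x$. Integrating over $z$, the density of $x$ given $\ell^*\in Q$ is proportional to $(ar-x)^{d-1}$ on $[0,ar]$. Its mean is $ar/(d+1)\le h$.
\end{proof}

Since $A_+-A_-=2\eps e_1$, it follows from \eqref{eq:symmetry} that Thompson sampling at time $T$ satisfies
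\[
\bbE\big[\ip{\ell^*}{A_+-A_-}\,\big|\,A^{(T)}=A_+\big]=2\eps\,\bbE\big[\bbE^T[x]\,\big|\,\ell^*\in Q\big].
\]
So in each example it suffices to prove that
\begin{equation}\label{eq:violate}
\bbE\big[\bbE^T[x]\,\big|\,\ell^*\in Q\big]<0 .
\end{equation}

\subsection{Lower Bound for Gaussian Noise}

\begin{proof}[Proof of Theorem~\ref{thm:LB-gauss}]
Let $\cB$ consist of the basis actions. Put $n=\lfloor(1000h)^{-2}\rfloor$ and $\sigma=n^{-1/2}$. For small $\eps_0$ we have $n\ge1$ and $1000h\le\sigma\le r$.

The planner first plays each basis action $n$ times. This achieves $n$-spectral exploration, and $n=\Omega(d^2/r^2\eps^2)$. Let $\bar R$ be the average reward of $e_1$ so far. If $\bar R\le-\sigma$, then $e_1$ is not played again. Otherwise it is played until it has $10^6n$ samples. All remaining rounds are spent on $-e_d$. This schedule fits because $10^6dn<T$.

The coordinate $x$ is independent of $(w,z)$ under the prior, and the likelihood factorizes. So if $e_1$ has $n'$ samples with average $y$, the posterior of $x$ is $\cN(y,1/n')$ conditioned on $[-r,r]$. Call its mean $\psi_{n'}(y)$. This function is odd. Its derivative is $n'$ times the posterior variance, and so lies in $[0,1]$ by Lemma~\ref{lem:conc}. In particular $|\psi_{n'}(y)|\le|y|$. Also, for $G_1\sim\cN(1,1)$,
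\[
\frac{\psi_n(\sigma)}\sigma=\bbE\big[\,|G_1|\tanh|G_1|~\big|~|G_1|\le r/\sigma\big].
\]
The right-hand side increases with $r/\sigma$, and equals $0.277\ldots$ at $r/\sigma=1$. Hence $\bbE^T[x]\le-\sigma/4$ whenever $\bar R\le-\sigma$.

By Lemma~\ref{lem:cell} and Markov's inequality, $\bbP[x\le\sigma\,|\,\ell^*\in Q]\ge0.99$. Therefore
\[
\bbP[\bar R\le-\sigma\,|\,\ell^*\in Q]\ge0.99\cdot\bbP[\cN(0,1)\le-2]\ge0.02.
\]
Generate $10^6n$ rewards for $e_1$ in advance, and let $\bar R'$ be their average. When $\bar R>-\sigma$ we have $\bbE^T[x]\le|\bar R'|$. Moreover $\bbE[|\bar R'|\,|\,\ell^*\in Q]\le h+\sigma/1000$. Altogether
\[
\bbE\big[\bbE^T[x]\,\big|\,\ell^*\in Q\big]\le-\frac\sigma{200}+h+\frac\sigma{1000}<0.\qedhere
\]
\end{proof}

\subsection{Lower Bound for Subgaussian Noise}

\begin{proof}[Proof of Theorem~\ref{thm:LB-general}]
Define
\begin{gather*}
\theta=200h,\qquad\lambda=\Big\lceil\frac{10^4d^2}{\theta^2}\Big\rceil,\qquad\kappa=\Big\lfloor\min\Big\{\eps^{-d/4},\frac T{d^2\lambda}\Big\}\Big\rfloor,\qquad n=\kappa\lambda,\\
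k=\lfloor d/2\rfloor-1,\qquad M=\big\lceil25\theta\sqrt{dn}\big\rceil,\qquad\gamma=\frac{k\log\kappa}{2048\,\theta^2}.
\end{gather*}
For small $\eps_0$ we have $\theta\le r$. Since $\lambda\le d^4/r^2\eps^2$, the assumption on $T$ gives $T/d^2\lambda\ge(Tr^2\eps^2)^{1/7}\ge8$. Thus $\kappa\ge8$ and $\log\kappa=\Omega(\Lambda)$, so $\gamma=\Omega(d^3\Lambda/r^2\eps^2)$. We also have
\[
n\ge16\gamma,\qquad M\ge\sqrt d,\qquad2M+1\le10^4d^{3/2}\sqrt\kappa .
\]

\medskip\noindent\emph{Step 1: the actions.} Split $\{2,\dots,d-1\}$ into a set $J$ of size $k$ and a set $I$ of size $\lceil d/2\rceil-1\ge d/4+1$. A maximal $2\eps$-separated subset of the unit ball of $\bbR^{|I|-1}$ has at least $(2\eps)^{-(|I|-1)}$ points, and lifting it to a hemisphere only increases distances. So the unit sphere of $\bbR^I$ contains a $2\eps$-separated set of size at least
\[
(2\eps)^{-d/4}\ge(4\eps)^{-d/8}\sqrt\kappa\ge2M+1,
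\]
provided $\eps_0$ is small. Assign a distinct point $\omega_\delta$ of this set to each $\delta\in\frac1{2M}\mathbb Z\cap[-\frac12,\frac12]$. Let $\cB$ consist of the basis actions and the unit vectors
\[
b_{j,\delta}=\delta e_1+\tfrac12e_j+\sqrt{3/4-\delta^2}\;\omega_\delta,\qquad j\in J.
\]
The labels $\omega_\delta$ serve only to separate the actions. Two such vectors with the same $j$ are at distance at least $2\eps/\sqrt2$, and all other pairs in $\cB$ are at distance at least $1/2$.

\medskip\noindent\emph{Step 2: the rewards.} Every action other than $e_1$ has standard Gaussian noise. When $e_1$ is played, draw $\eta\sim\cN(0,\lambda^{-1}I_k)$ in $\bbR^J$ and set
\[
W=\begin{cases}\ell^*+\theta e_1-2\eta&\text{if }x\in[-\theta,0),\\ \ell^*&\text{otherwise.}\end{cases}
\]
Fix a Borel injection $\iota:\bbR^d\to[\frac34,1]$. The reward is $\pm\iota(W)$, where the sign is positive with probability $\frac12(1+x/\iota(W))\in[\frac16,\frac56]$. This reward has mean $x$ given $\ell^*$ and lies in $[-1,1]$. So its noise is $1$-subgaussian by Hoeffding's lemma.

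The planner plays $e_1$ first, and from now on $W$ denotes the value revealed by that round. If $W_1\notin[0,\theta)$ then $\ell^*=W$. Suppose instead that $W\in Q$ and $W_1\in[0,\theta)$. By translation invariance of Lebesgue measure, the conditional law of $\ell^*$ given $W$ is proportional to the sum of two measures:
\begin{itemize}
\item[$H_0$:] the unit mass at $W$;
\item[$H_1$:] the law of $W-\theta e_1+2\eta$ with $\eta\sim\cN(0,\lambda^{-1}I_k)$, restricted to $\cK$.
\end{itemize}
By Lemma~\ref{lem:cell}, the restriction to $\cK$ removes mass at most
\begin{equation}\label{eq:trunc}
\bbP[\|\eta\|>r/4]\le\frac{16k}{\lambda r^2}\le0.002.
\end{equation}

\medskip\noindent\emph{Step 3: the planner.} To \emph{abort} means to play each basis action $\lceil\gamma\rceil$ more times and skip the rest of this step. The planner aborts at once if $W_1\notin[0,\theta)$. Otherwise, for each $j\in J$ it sets $u_{j,0}=0$ and does the following for $m=1,\dots,n$. It lets $\delta_{j,m}$ be a nearest point of $\frac1{2M}\mathbb Z$ to $u_{j,m-1}/\theta$, plays $b=b_{j,\delta_{j,m}}$, and sets
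\[
Y_{j,m}=(\text{reward})-\ip bW,\qquad u_{j,m}=u_{j,m-1}+\frac{Y_{j,m}}{\lambda+m}.
\]
It aborts if ever $|u_{j,m}|>\theta/(4\sqrt d)$. Thus $|\delta_{j,m}|\le1/(2\sqrt d)$ throughout, and the actions requested exist. Next it plays each of $e_i$ ($i\in I$) and $-e_d$ exactly $dn$ times. Finally it computes
\[
D_0=\sum_{j\in J}\sum_{m=0}^{n-1}(u_{j,m}-\bar u_j)^2,\qquad\bar u_j=\frac1n\sum_{m=0}^{n-1}u_{j,m},
\]
and aborts if $D_0<\frac k{32}\log\kappa$.

In every case fewer than $d^2n\le T$ rounds are used, and the remaining rounds are spent on $-e_d$. Let $\cG\subseteq\bbR^{J\times n}$ be the set of arrays $Y$ that cause no abort.

\medskip\noindent\emph{Step 4: spectral exploration.} After an abort, $V_T\succeq\gamma I_d$ is clear. Suppose $Y\in\cG$. Let $\bar\delta_j$ be the average of $\delta_{j,m}$ over $m$, so that $\|\bar\delta\|\le1/2$. Put $D_1=\sum_{j,m}(\delta_{j,m}-\bar\delta_j)^2$. The rounding errors satisfy
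\begin{equation}\label{eq:round}
\sum_{j,m}(\theta\delta_{j,m}-u_{j,m-1})^2\le\frac{kn\theta^2}{16M^2}\le10^{-4}.
\end{equation}
Centering is an orthogonal projection, so $\theta\sqrt{D_1}\ge\sqrt{D_0}-0.01\ge\frac12\sqrt{D_0}$. Hence $D_1\ge16\gamma$.

Write a vector as $y=(\tau,\beta,\zeta)\in\bbR\times\bbR^J\times\bbR^{I\cup\{d\}}$. The inequality $(p+q)^2\ge p^2/2-q^2$ gives $\ip{b_{j,\delta}}y^2\ge\frac12(\tau\delta+\beta_j/2)^2-\|\zeta\|^2$. Therefore
\begin{align*}
\|y\|_{V_T}^2&\ge(d-k)n\|\zeta\|^2+\frac12\sum_{j,m}\big(\tau\delta_{j,m}+\beta_j/2\big)^2\\
&=(d-k)n\|\zeta\|^2+\frac12\Big(\tau^2D_1+n\|\tau\bar\delta+\beta/2\|^2\Big).
\end{align*}
Since $\|\beta\|^2\le8\|\tau\bar\delta+\beta/2\|^2+2\tau^2$, this is at least $\frac1{16}\min\{D_1,n\}\|y\|^2\ge\gamma\|y\|^2$. So $\gamma$-spectral exploration occurs almost surely.

\medskip\noindent\emph{Step 5: the two hypotheses are hard to distinguish.} Fix $W\in Q$ with $W_1\in[0,\theta)$. Under $H_0$ the $Y_{j,m}$ are independent standard Gaussians; call this law $P_0$. Under $H_1$,
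\begin{equation}\label{eq:H1}
Y_{j,m}=\eta_j-\theta\delta_{j,m}+\xi_{j,m},
\end{equation}
with independent standard Gaussians $\xi_{j,m}$. Let $P_1$ be the law of $Y$ given by \eqref{eq:H1} when $\eta$ is not restricted. In defining $P_0$ and $P_1$ we run the recursion to the end without aborting, which changes nothing on $\cG$. Let $P_*$ be defined like $P_1$, but with $u_{j,m-1}$ in place of $\theta\delta_{j,m}$.

The bound \eqref{eq:round} holds for every array $Y$. So the chain rule, applied conditionally on $\eta$, gives $\KL(P_1\|P_*)\le10^{-4}/2$. By Pinsker's inequality, $\TV(P_1,P_*)\le0.005$.

Under $P_*$, the variable $Y_{j,m}+u_{j,m-1}$ is an observation of $\eta_j$ with standard Gaussian noise. By induction, the posterior of $\eta_j$ after $m$ observations is $\cN(u_{j,m},1/(\lambda+m))$. Hence the $Y_{j,m}$ are independent centered Gaussians with variances $1+1/(\lambda+m-1)$. Using $\KL(\cN(0,1)\|\cN(0,1+s))\le s^2/4$ for $s\geq0$, we get
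\[
\KL(P_0\|P_*)\le\frac k4\sum_{m\ge1}\frac1{(\lambda+m-1)^2}\le\frac k{2\lambda}.
\]
So $\TV(P_0,P_*)\le0.005$, and $\TV(P_0,P_1)\le0.01$.

Next we bound $P_0(\cG)$ from below. Under $P_0$, each $(u_{j,m})_m$ is a martingale with variance at most $1/\lambda$. By Kolmogorov's inequality and a union bound, the probability that some $|u_{j,m}|$ exceeds $\theta/(4\sqrt d)$ is at most $16d^2/\lambda\theta^2\le0.002$. Also
\[
\bbE D_0=\frac kn\sum_{0\le m<m'<n}\bbE(u_{j,m}-u_{j,m'})^2=\frac kn\sum_{i=1}^{n-1}\frac{i(n-i)}{(\lambda+i)^2}\ge\frac k8\sum_{i=\lambda}^{\lfloor n/2\rfloor}\frac1i\ge\frac k{16}\log\kappa .
\]
As $D_0$ is a positive semidefinite quadratic form in centered Gaussians, $\bbE D_0^2\le3(\bbE D_0)^2$. The Paley--Zygmund inequality gives $P_0[D_0\ge\frac12\bbE D_0]\ge1/12$. Hence $P_0(\cG)\ge\frac1{12}-0.002$.

Let $\nu_0$ and $\nu_1$ be the measures on histories induced by $H_0$ and $H_1$, given $W$. Thus $\nu_0$ has mass one, and $\nu_1$ has mass slightly less than one. On $\cG$, a history consists of $Y$, the sign of the first reward, and the rewards of $e_i$ ($i\in I$) and $-e_d$. Under either hypothesis these three parts are independent. The last has the same law under both, and each of the two signs has probability at least $1/6$ under both. Using \eqref{eq:trunc}, we conclude that
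\[
\int\min(d\nu_0,d\nu_1)\ge\frac13\big(P_0(\cG)-\TV(P_0,P_1)-0.002\big)\ge\frac1{45}.
\]
The posterior probability of $H_1$ at time $T$ is $\pi=d\nu_1/d(\nu_0+\nu_1)$. Therefore
\begin{equation}\label{eq:pi}
\int\pi\,d\nu_0\ge\frac12\int\min(d\nu_0,d\nu_1)\ge\frac1{90}.
\end{equation}

\medskip\noindent\emph{Step 6: conclusion.} Let $\ell^*\in Q$, so that $x\ge0$ and $W=\ell^*$. If $x\ge\theta$, then $\bbE^T[x]=x$. If $x<\theta$, then $H_0$ is the true hypothesis and $\bbE^T[x]=x-\theta\pi$. By Lemma~\ref{lem:cell}, the second case has probability at least $1/2$ given $\ell^*\in Q$. So by \eqref{eq:pi},
\[
\bbE\big[\bbE^T[x]\,\big|\,\ell^*\in Q\big]\le h-\frac\theta{180}<0.\qedhere
\]
\end{proof}

\begin{remark}
If the planner may explore outside $\cA$, the vectors $b_{j,\delta}$ need not be separated, and the constraint $\kappa\le\eps^{-d/4}$ can be dropped. The proof then gives $\gamma=\Omega(d^3\log(Tr^2\eps^2)/r^2\eps^2)$, which matches Remark~\ref{rem:outside}.
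\end{remark}

\begin{remark}
Theorem~\ref{thm:main}(c) is optimal even if Thompson sampling starts immediately after the deterministic phase. Use the rewards of Step 2 with $\eta=0$, and play each basis action $n=\lfloor1/(8\theta^2)\rfloor=\Omega(d^2/r^2\eps^2)$ times. Given $W$, only the $n$ signs from $e_1$ distinguish $H_0$ from $H_1$. Their biases differ by at most $2\theta/3$ and lie in $[\frac16,\frac56]$, so each contributes at most $4\theta^2$ to the relative entropy. Hence $\TV(\nu_0,\nu_1)\le1/2$. This implies \eqref{eq:pi}, and Step 6 applies unchanged.
\end{remark}

\end{document}
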